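\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vmo}{\operatorname{VMO}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The two-phase theorem in VMO]{A short proof of the two-phase theorem for harmonic measure in VMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega^+\subset\R^{n+1}$ be a bounded Reifenberg flat domain, and let $\omega^+$ and $\omega^-$ be the harmonic measures of $\Omega^+$ and of its exterior. Prats and Tolsa characterized the condition $\log\frac{d\omega^-}{d\omega^+}\in\vmo(\omega^+)$ by the oscillation of the unit normal. We give a short proof of their theorem from the classical theory of NTA domains and the Alt--Caffarelli--Friedman monotonicity formula. It uses no singular integrals, rectifiability criteria, stopping times or approximating domains, and it is independent of the one-phase theorem of Kenig and Toro. It also shows that the hypothesis on big pieces of chord-arc subdomains can be omitted from the characterization, and it recovers the result of Tolsa and Toro that these domains are chord-arc.
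\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the two-phase problem for harmonic measure. Two disjoint domains $\Omega^\pm\subset\R^{n+1}$ share a boundary, and one asks what the density of one harmonic measure with respect to the other says about its shape. After the work of Kenig, Preiss and Toro \cite{KPT}, it was proved in \cite{AMT1} and \cite{AMTV} that mutual absolute continuity forces both measures to be rectifiable. For complementary non-tangentially accessible (NTA) domains, an $A_\infty$ relation between the two measures was characterized in \cite{AMT2}. For sufficiently flat domains, Engelstein \cite{E} showed that the boundary is $C^{1,\alpha}$ if the logarithm of the density is $C^\alpha$. Kenig and Toro \cite{KT4} showed that it is vanishing Reifenberg flat if this logarithm is in VMO.

The model for the VMO case is the following one-phase result from \cite{KT1}, \cite{KT2}, \cite{KT3}. The terminology is recalled in Section \ref{secprelim}.

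\begin{theorema}[Kenig, Toro]
In a bounded chord-arc domain that is sufficiently Reifenberg flat, the logarithm of the Poisson kernel is in VMO with respect to surface measure if and only if the unit normal is.
\end{theorema}

Its two-phase analogue, in which nothing is assumed about surface measure, is due to Prats and Tolsa \cite{PT}. Our purpose is to give a short proof of that result, which is the equivalence of (a)--(d) below.

\begin{theorem}\label{teo1}
Let $n\geq1$. Assume that $\Omega^+\subset\R^{n+1}$ and $\Omega^-=\R^{n+1}\setminus\overline{\Omega^+}$ are NTA domains, and that $\Omega^+$ is bounded and $\delta$-Reifenberg flat with $\delta\leq 1/(8\sqrt n)$. Let $\omega^\pm$ be the harmonic measure of $\Omega^\pm$ with pole $p^\pm\in\Omega^\pm$. Write $N$ for the inner unit normal of $\Omega^+$, and $N_B$ for the inner unit normal of a plane that best approximates $\partial\Omega^+$ in a ball $B$ centered on $\partial\Omega^+$. The following are equivalent.
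\begin{itemize}
\item[(a)] $\omega^+\ll\omega^-\ll\omega^+$ and $\log\frac{d\omega^-}{d\omega^+}\in\vmo(\omega^+)$.
\item[(b)] $\Omega^+$ is vanishing Reifenberg flat, $N$ exists $\omega^+$-a.e., $N\in\vmo(\omega^+)$, and both reverse H\"older conditions $\frac{d\omega^-}{d\omega^+}\in B_{3/2}(\omega^+)$ and $\frac{d\omega^+}{d\omega^-}\in B_{3/2}(\omega^-)$ hold.
\item[(c)] The same as \textup{(b)}, with at least one of the two reverse H\"older conditions.
\item[(d)] $\Omega^+$ is vanishing Reifenberg flat, the domains $\Omega^\pm$ have joint big pieces of chord-arc subdomains, and
\begin{equation}\label{eqmain}
\lim_{\rho\to0}\,\sup_{r(B)\leq\rho}\ \fint_B|N-N_B|\,d\omega^+=0.
\end{equation}
\item[(e)] $\Omega^+$ is vanishing Reifenberg flat and \eqref{eqmain} holds.
\end{itemize}
\end{theorem}

A condition on a Radon--Nikodym derivative includes the corresponding absolute continuity. Likewise, \eqref{eqmain} includes the existence of $N$ at $\omega^+$-a.e.\ point (see also Remark \ref{remd}).

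Condition (e) does not appear in \cite{PT}, and as far as we know its sufficiency is new. Tolsa and Toro \cite{TT} weakened (d) in a different way, by keeping the big pieces and dropping the vanishing flatness. Tolsa \cite{T} showed that \eqref{eqmain} cannot be replaced in (d) by $N\in\vmo(\omega^+)$.

The next result was obtained in \cite{TT} from \cite{PT} and a corona decomposition. Here it is a by-product of the proof.

\begin{coro}\label{coro}
If the conditions in Theorem \ref{teo1} hold, then $\Omega^+$ and $\Omega^-$ are chord-arc domains and $N\in\vmo(\HH^n|_{\partial\Omega^+})$.
\end{coro}

The proof in \cite{PT}, the only one we know of, is built on Riesz transforms. It uses the main theorems of \cite{AMT1} and \cite{AMT2}, jump formulas on rectifiable sets, a non-homogeneous $Tb$ theorem, an iteration of the rectifiability criterion of Girela-Sarri\'on and Tolsa \cite{GT}, and a quantitative form of Theorem A in approximating domains. We need none of these. The results we quote are the basic theory of NTA domains \cite{JK}, the monotonicity formula \cite{ACF}, and textbook facts such as the John--Nirenberg inequality and Gehring's lemma.

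We work with the Green function $u$ of $\Omega^+$. At a corkscrew point of a small ball $B$, the vector $\nabla u$ is close to $\Theta(B)N_B$, where $\Theta(B)$ is the $n$-dimensional density of $\omega^+$ in $B$. There are two main steps.

First, under (a) or (c), the monotonicity formula bounds $|\nabla u|$ by a Poisson integral (in one case of (c), after interchanging the two domains). So $\nabla u$ is, up to a negligible error, the Poisson integral of its own boundary values. This gives both the existence of $N$ and \eqref{eqmain}.

Second, under (e), the direction $\nu=\nabla u/|\nabla u|$ is close to the harmonic extension $H$ of $N$. The function $|\nu-H|^2+|H|^2-1$ then vanishes at the boundary, and its Laplacian controls the derivatives of $\log|\nabla u|$. It follows that the logarithm of the density of $\omega^+$ is in VMO. The monotonicity formula carries this information over to $\omega^-$.

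Several ingredients come from earlier work. The blowups in Section \ref{secblow} are those of Kenig and Toro \cite{KT2}, \cite{KT4}. The boundary values of $\nabla u$, together with a sharp bound for their size, are also central to their treatment of chord-arc domains in \cite{KT3}. The monotonicity formula is used to control the product of the two densities in \cite{KPT}. Prats and Tolsa observed that, combined with $B_{3/2}$, it makes the density integrable. They also compared $N_B$ with the mean of $N$ through a weighted average similar to \eqref{eqrep}, which they obtained from Riesz transforms. Inequality \eqref{eqkato} is the refined Kato inequality of Stein and Weiss \cite{SW}. In the plane, the second step corresponds to the fact that harmonic conjugation preserves VMO; compare \cite{Po}.

Section \ref{secprelim} collects the background. We prove (a) $\Rightarrow$ (e) in Section \ref{sec3}. In Section \ref{sec4} we show that (e) implies (a), (b), (d) and the corollary. Section \ref{sec5} contains (c) $\Rightarrow$ (e). The implications (b) $\Rightarrow$ (c) and (d) $\Rightarrow$ (e) are trivial.

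\section{Preliminaries}\label{secprelim}

Throughout, $\Omega^\pm$ are as in Theorem \ref{teo1} and $\Gamma$ is their common boundary. The letter $B$ denotes an open ball $B(x,r)$ with $x\in\Gamma$. A statement about \emph{small} balls holds for $r$ below a threshold independent of $x$. We write $o(1)$ for a scalar or vector that tends to $0$ as $r\to0$, uniformly in $x$ and in the other points involved. The constants in $\lesssim$ and $\approx$ may depend on the domains, the poles and fixed auxiliary data, but not on balls or points.

The boundedness of $\Omega^+$ is used only through the compactness of $\Gamma$. So all our lemmas remain true when $\Omega^+$ and $\Omega^-$ are interchanged.

\subsection{Reifenberg flat and chord-arc domains}

Let $D(B)$ be the minimum over $n$-planes $L$ of
$$r^{-1}\max\Big\{\sup_{y\in\Gamma\cap B}\dist(y,L),\ \sup_{y\in L\cap B}\dist(y,\Gamma)\Big\},$$
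and let $L_B$ be any minimizer. The domain $\Omega^+$ is \emph{$\delta$-Reifenberg flat} if, for small $B$, we have $D(B)<\delta$ and the set $\{y\in B:\dist(y,L_B)\geq2\delta r\}$ has one component inside $\Omega^+$ and the other outside. It is \emph{vanishing Reifenberg flat} if also $D(B)=o(1)$. Let $N_B$ be the unit normal of $L_B$ pointing to the component inside $\Omega^+$. Then, for small $B$,
\begin{equation}\label{eqcaps}
\{y\in B:\ \pm(y-x)\cdot N_B>2D(B)\,r\}\subset\Omega^\pm,
\end{equation}
since each of these sets is convex, misses $\Gamma$, and meets the corresponding component.

A \emph{corkscrew point} for $B$ is a point $z\in B$ with $\dist(z,\Gamma)\geq r/4$. By \eqref{eqcaps}, $x\pm\frac r2N_B\in\Omega^\pm$ are corkscrew points, and they tend to $x$ non-tangentially as $r\to0$. Conversely, every $z\notin\Gamma$ is a corkscrew point for a ball of radius $2\dist(z,\Gamma)$.

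A unit vector $e$ is the \emph{inner normal} $N(x)$ at $x\in\Gamma$ if, for each $a\in(0,1)$, the points $y$ near $x$ with $\pm(y-x)\cdot e>a|y-x|$ lie in $\Omega^\pm$. If $\Omega^+$ is vanishing Reifenberg flat, then \eqref{eqcaps} with $r=2|y-x|$ shows that
\begin{equation}\label{eqtan}
N(x)=\lim_{r\to0}N_{B(x,r)}\quad\text{whenever the limit exists.}
\end{equation}

An NTA domain is one with interior and exterior corkscrews and Harnack chains \cite{JK}. It is \emph{chord-arc} if its boundary is $n$-AD regular, which means that boundary balls of radius $r$ up to the diameter have $\HH^n$ measure comparable to $r^n$. The domains $\Omega^\pm$ have \emph{joint big pieces of chord-arc subdomains} if for each $B$ with $r\leq\diam\Gamma$ there are chord-arc domains $\Omega^\pm_B\subset\Omega^\pm$, with uniform constants, such that $\HH^n(\partial\Omega_B^+\cap\partial\Omega_B^-\cap B)\gtrsim r^n$.

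\subsection{Harmonic measure in NTA domains}

Let $u^\pm$ be the Green function of $\Omega^\pm$ with pole $p^\pm$, extended by zero, so that $\Delta u^\pm=\omega^\pm$ away from $p^\pm$. With $c_n$ the volume of the unit ball of $\R^n$, put
$$\Theta^\pm(B)=\frac{\omega^\pm(B)}{c_nr^n},\qquad \theta^\pm(x)=\lim_{r\to0}\Theta^\pm(B(x,r)),$$
when the limit exists. In this subsection we fix either sign and omit it. Let $\omega^z$ be the harmonic measure with pole $z\in\Omega$, and let $P\phi(z)=\int\phi\,d\omega^z$. We have $P1\leq1$, and $P1(z)\to1$ as $z\to\Gamma$.

The following facts are from \cite[Sections 4--6]{JK}. They are stated there for bounded domains, and $\Omega^-$ reduces to that case by a Kelvin transform centered in $\Omega^+$.

\begin{theorem}[Jerison, Kenig]\label{teojk}
The measure $\omega$ is doubling with support $\Gamma$, and there is $\alpha\in(0,1)$ such that the following hold.
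\begin{itemize}
\item[(i)] If $B$ is small and $y,y'\in B$, then $|u(y)-u(y')|\lesssim r\,\Theta(B)\,(|y-y'|/r)^\alpha$.
\item[(ii)] If $B$ is small and $z\in\Omega$ is a corkscrew point for $B$, then
$$\frac{d\omega^z}{d\omega}\approx\frac1{\omega(B)}\ \text{ in }B,\qquad
\frac{d\omega^z}{d\omega}\lesssim\frac{2^{-k\alpha}}{\omega(2^kB)}\ \text{ in }2^kB\setminus2^{k-1}B,\quad k\geq1.$$
\item[(iii)] Every harmonic function $v\geq0$ in $\Omega$ has a finite non-tangential limit $v^*$ at $\omega$-a.e.\ point, and $Pv^*\leq v$. If $\phi\in L^1(\omega)$, then $(P\phi)^*=\phi$ $\omega$-a.e.
\end{itemize}
\end{theorem}

Applying (iii) to $P\phi+V$ and $P\phi-V$, we see that for harmonic $V$ and $\phi\in L^1(\omega)$,
\begin{equation}\label{eqfatou}
|V|\leq P\phi\ \text{ in }\Omega\quad\Longrightarrow\quad V^*\text{ exists $\omega$-a.e.\ and }V=PV^*.
\end{equation}

For $\rho\in C_c^\infty(\Omega)$, let $G\rho$ be the Green potential, so that $-\Delta G\rho=\rho$. By Harnack's inequality, $|G\rho|\lesssim u$ near $\Gamma$. By the maximum principle, $|G\rho|\lesssim v$ in $\Omega$ for any given positive harmonic function $v$. We also recall that if a subharmonic function lies below a superharmonic one in $\Omega$, then some harmonic function lies between them \cite[Section 3.6]{AG}.

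A \emph{collar} is a set $\{z\in\Omega:\dist(z,\Gamma)<\tau\}$, $\tau>0$, that does not contain the pole. A \emph{cut-off} for it is a smooth function $\chi:\R^{n+1}\to[0,1]$ that equals $1$ near $\Gamma$ and is supported in $\{\dist(\cdot,\Gamma)<\tau\}$.

\subsection{The space VMO and reverse H\"older inequalities}

Let $\mu$ be a doubling measure with support $\Gamma$, and write $m_{\mu,B}b=\fint_Bb\,d\mu$. A function $b\in L^1(\mu)$ is in $\vmo(\mu)$ if $\fint_B|b-m_{\mu,B}b|\,d\mu=o(1)$. By doubling and the John--Nirenberg inequality \cite[Chapter 3]{BB}, for real $b\in\vmo(\mu)$ and fixed $\Lambda,q\geq1$ and $t\in\R$,
\begin{equation}\label{eqjn}
\fint_{\Lambda B}|b-m_{\mu,B}b|^q\,d\mu=o(1),\qquad \fint_{\Lambda B}\big|e^{t(b-m_{\mu,B}b)}-1\big|\,d\mu=o(1).
\end{equation}
In particular, using quadratic means, as in \cite{PT}, gives the same space.

We record two consequences. Suppose that (a) holds, and put $h=\frac{d\omega^-}{d\omega^+}$ and $h_B=\frac{\omega^-(B)}{\omega^+(B)}$. Taking $t=\Lambda=1$ in \eqref{eqjn} gives $\log h_B=m_{\omega^+,B}\log h+o(1)$. Therefore
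\begin{equation}\label{eqh}
\fint_{\Lambda B}\big|(h/h_B)^{t}-1\big|\,d\omega^+=o(1)\qquad\text{for }t=\pm1.
\end{equation}
Next, if $\omega=\omega^\pm$, $N\in\vmo(\omega)$ and $z\in\Omega^\pm$ is a corkscrew point for $B$, then
\begin{equation}\label{eqnz}
\int|N-m_{\omega,B}N|\,d\omega^z=o(1).
\end{equation}
Indeed, by Theorem \ref{teojk}(ii) and \eqref{eqjn}, the integral over $2^jB$ is $o(1)$ for each fixed $j$, and the rest is at most $C2^{-j\alpha}$.

For $p>1$, we write $0\leq w\in B_p(\mu)$ if $w\in L^1(\mu)$ and $\fint_Bw^p\,d\mu\lesssim(\fint_Bw\,d\mu)^p$ for all $B$. As $\Gamma$ is compact, it is enough to check this for small $B$. If $\mu'=w\mu$ is also doubling, Gehring's lemma \cite[Chapter 3]{BB} says that $w\in B_{p+\ve}(\mu)$ for some $\ve>0$. Also, by H\"older's inequality,
\begin{equation}\label{eqtransfer}
\fint_B|\phi|\,d\mu'\lesssim\Big(\fint_B|\phi|^{p'}d\mu\Big)^{1/p'},\quad\text{and hence}\quad\vmo(\mu)\subset\vmo(\mu').
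\end{equation}

\subsection{Blowups and the monotonicity formula}\label{secblow}

The two lemmas below are essentially known. The first is from \cite{KT4}; for the second, compare \cite{KT1} and \cite{KPT}. We include their proofs for completeness.

Given balls $B^k=B(x_k,r_k)$ with $r_k\to0$, set
$$u_k^\pm(y)=\frac{u^\pm(x_k+r_ky)}{r_k\,\Theta^\pm(B^k)},\qquad \omega_k^\pm(E)=c_n\,\frac{\omega^\pm(x_k+r_kE)}{\omega^\pm(B^k)}.$$
On any bounded set, $\Delta u_k^\pm=\omega_k^\pm$ for large $k$. By doubling and Theorem \ref{teojk}(i), after passing to a subsequence, $u_k^\pm\to v^\pm$ locally uniformly and $\omega_k^\pm\to\Delta v^\pm$ weakly. The functions $v^\pm\geq0$ have polynomial growth, vanish at $0$, and satisfy $v^+v^-=0$. Neither is identically zero, since $\omega_k^\pm$ gives mass $c_n$ to the unit ball.

\begin{lemma}\label{lemflat}
If \textup{(a)} holds, then $\Omega^+$ is vanishing Reifenberg flat.
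\end{lemma}

\begin{proof}
Consider any blowup as above. By \eqref{eqh}, $\Delta v^+=\Delta v^-$. So $v=v^+-v^-$ is a harmonic polynomial of some degree $m\geq1$. Let $Q$ be its homogeneous part of degree $m$.

By \eqref{eqcaps} for $\Lambda B^k$, for each $\Lambda\geq1$ there is a unit vector $e_\Lambda$ with $\pm v\geq0$ in $\{|y|<\Lambda:\pm y\cdot e_\Lambda>2\delta\Lambda\}$. Let $\Lambda\to\infty$ along a sequence for which $e_\Lambda\to e$. Since $\Lambda^{-m}v(\Lambda y)\to Q(y)$, we get $\pm Q\geq0$ in the cones $\{\pm y\cdot e>2\delta|y|\}$. These inequalities are strict by the strong maximum principle, so $m$ is odd.

The harmonic polynomial $W(y)=(n+1)(y\cdot e)^2-|y|^2$ vanishes on the lateral boundary of $U=\{|y|<1:\sqrt{n+1}\,y\cdot e>|y|\}$. As $2\delta\sqrt{n+1}<1$, we have $Q>0$ on $\overline U\setminus\{0\}$. The maximum principle gives $W\leq CQ$ in $U$. Taking $y=se$ with $s\to0$ yields $m\leq2$. Thus $v$ is linear.

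The functions $u_k^+-u_k^-$ vanish exactly on $(\Gamma-x_k)/r_k$ and tend to $v$ locally uniformly. Using the intermediate value theorem, we see that their zero sets converge locally to the plane $\{v=0\}$. So $D(B^k)\to0$ along a subsequence of any given sequence, which means that $D(B)=o(1)$.
\end{proof}

Define
$$J^\pm(B)=\frac1{r^2}\int_B\frac{|\nabla u^\pm(y)|^2}{|y-x|^{n-1}}\,dy.$$
Away from the poles, $u^\pm$ are continuous, non-negative and subharmonic, with $u^+u^-=0$ and $u^\pm(x)=0$. The Alt--Caffarelli--Friedman formula \cite[Lemma 5.1]{ACF} then states that $J^+(B(x,r))\,J^-(B(x,r))$ is non-decreasing in $r$ for small $r$.

\begin{lemma}\label{lemasym}
Let $\Omega^+$ be vanishing Reifenberg flat, and fix $\gamma>0$ and $\Lambda\geq1$. If $z\in\Omega^\pm$ is a corkscrew point for $B$, then
\begin{equation}\label{eqgrad}
\nabla u^\pm(z)=\Theta^\pm(B)\,\big(\pm N_B+o(1)\big).
\end{equation}
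For all $B$ and $j\geq0$,
\begin{equation}\label{eqslow}
\Theta^\pm(2^jB)\leq C_\gamma\,2^{j\gamma}\,\Theta^\pm(B).
\end{equation}
If $B'$ is centered in $\Gamma\cap\Lambda B$ and $r(B')\leq r(B)$, then, as $r(B)\to0$,
\begin{equation}\label{eqacf}
\Theta^+(B')\,\Theta^-(B')\leq(1+o(1))\,\Theta^+(B)\,\Theta^-(B).
\end{equation}
In particular, $\Theta^+(B)\,\Theta^-(B)\lesssim1$ for small $B$.
\end{lemma}

\begin{proof}
It is enough to check each asymptotic formula below along a subsequence of an arbitrary sequence of balls and points. So consider a blowup with $N_{B^k}\to e$. For every fixed $R\geq1$, comparing \eqref{eqcaps} for $B^k$ and $RB^k$ gives $N_{RB^k}\to e$. Hence each compact subset of the half-space $\{\pm y\cdot e>0\}$ lies in $(\Omega^\pm-x_k)/r_k$ for large $k$.

It follows that $v^\pm$ is non-negative and harmonic in this half-space and vanishes outside it. Thus $v^\pm=a^\pm\max(\pm y\cdot e,0)$ and $\Delta v^\pm=a^\pm\HH^n|_{e^\perp}$ for some constants $a^\pm$. This measure does not charge spheres, so our normalization gives $a^\pm=1$.

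Interior convergence of the gradients now gives \eqref{eqgrad}. Weak convergence of the measures gives
\begin{equation}\label{eqdoub}
\frac{\Theta^\pm(2B)}{\Theta^\pm(B)}=1+o(1),\qquad\frac{\Theta^\pm(B(y,r))}{\Theta^\pm(B)}=1+o(1)\quad\text{for }y\in\Gamma\cap\Lambda B.
\end{equation}
The first ratio is thus at most $2^\gamma$ for small $r$. It is at most $1$ for $r>\diam\Gamma$, and it is bounded on the finitely many dyadic scales in between. This proves \eqref{eqslow}.

Next, $|\nabla u_k^\pm|^2=\frac12\Delta\big((u_k^\pm)^2\big)$ converges weakly, as a measure, to $|\nabla v^\pm|^2$. By Caccioppoli's inequality on dyadic annuli and Theorem \ref{teojk}(i), $\int_{|y|<s}|\nabla u_k^\pm|^2|y|^{1-n}dy\lesssim s^{2\alpha}$ for $s<1/2$, uniformly in $k$. Therefore
$$\frac{J^\pm(B^k)}{\Theta^\pm(B^k)^2}=\int_{|y|<1}\frac{|\nabla u_k^\pm|^2}{|y|^{n-1}}\,dy\longrightarrow\kappa:=\frac12\int_{|y|<1}\frac{dy}{|y|^{n-1}}.$$
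So $J^\pm(B)=(\kappa+o(1))\,\Theta^\pm(B)^2$, and the monotonicity formula gives \eqref{eqacf} for concentric balls. The general case follows from \eqref{eqdoub}. For the last assertion, use \eqref{eqacf} with the larger ball of a fixed small radius.
\end{proof}

\section{Proof of (a) $\Rightarrow$ (e) in Theorem \ref{teo1}}\label{sec3}

From now on, $\Omega,u,\omega,\omega^z,\Theta,\theta,P,G$ without a sign refer to $\Omega^+$. When $z$ and $B$ appear together, $z\in\Omega^+$ is a corkscrew point for the small ball $B$.

\subsection{The gradient of the Green function as a Poisson integral}

\begin{lemma}\label{lemrep}
Suppose that $\Omega^+$ is vanishing Reifenberg flat, that $\omega^+\ll\omega^-$, and that $f=\frac{d\omega^+}{d\omega^-}\in B_{1+q/2}(\omega^-)$ for some $q>1$. Then $N$ and $\theta\in(0,\infty)$ exist $\omega$-a.e., and
\begin{equation}\label{eqrep}
\int\theta N\,d\omega^z=\Theta(B)\,\big(N_B+o(1)\big).
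\end{equation}
Moreover, with $f_B=\frac{\omega^+(B)}{\omega^-(B)}$, for each fixed $\Lambda\geq1$ we have
\begin{equation}\label{equp}
\theta^2\leq(1+o(1))\,\Theta(B)^2\,f/f_B\qquad\omega\text{-a.e.\ in }\Lambda B,
\end{equation}
and, uniformly in $j\geq0$,
\begin{equation}\label{eqtail}
\int\theta^q\,d\omega^z\lesssim\Theta(B)^q,\qquad\int_{\Gamma\setminus2^jB}\theta^q\,d\omega^z\lesssim2^{-j\alpha/2}\,\Theta(B)^q.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Boundary values.} We have $f^{1/2}\in L^1(\omega)$, because $\int f^{1/2}d\omega=\int f^{3/2}d\omega^-$. Also, $\fint_Bf^{-1}d\omega\leq f_B^{-1}$ and
\begin{equation}\label{eqid}
\Theta(B)^2=\Theta^+(B)\,\Theta^-(B)\,f_B.
\end{equation}
By Lemma \ref{lemasym}, Jensen's inequality and Theorem \ref{teojk}(ii),
$$|\nabla u(z)|\approx\Theta(B)\lesssim f_B^{1/2}\leq\Big(\fint_Bf^{-1}d\omega\Big)^{-1/2}\leq\fint_Bf^{1/2}d\omega\lesssim P(f^{1/2})(z).$$
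Thus $|\nabla u|\lesssim P(f^{1/2})$ in a collar. Let $\chi$ be a cut-off for it. The components of $\rho=\Delta(\chi\nabla u)$ belong to $C_c^\infty(\Omega)$. The field $V=\chi\nabla u+G\rho$ is harmonic, and $|V|\lesssim P(f^{1/2})$ in all of $\Omega$. By \eqref{eqfatou}, $V=PF$, where $F=V^*$.

Near $\Gamma$ we have $|V-\nabla u|\lesssim u$, so $F$ is also the non-tangential limit of $\nabla u$. Since $u(z)\lesssim r\,\Theta(B)$, \eqref{eqgrad} gives
\begin{equation}\label{eqPF}
\int F\,d\omega^z=\Theta(B)\,\big(N_B+o(1)\big).
\end{equation}
Let $r\to0$ in \eqref{eqgrad} at a point $x$ where $F(x)$ exists. We find that $\theta(x)=|F(x)|$. If $F(x)\neq0$, we also find that $N_{B(x,r)}\to F(x)/|F(x)|$. In that case, by \eqref{eqtan}, $N(x)$ exists and $F(x)=\theta(x)N(x)$.

\emph{Upper bounds.} Apply \eqref{eqid} to $B'$ and to $B$, and let $B'$ shrink to a Lebesgue point of $f$ in \eqref{eqacf}. This gives \eqref{equp}. Hence, for small $B$,
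$$\fint_B\theta^q\,d\omega\lesssim\Theta(B)^q\fint_B(f/f_B)^{q/2}\,d\omega^+=\Theta(B)^q\fint_B(f/f_B)^{1+q/2}\,d\omega^-\lesssim\Theta(B)^q.$$
In particular $\theta\in L^q(\omega)$, and so the resulting bound extends to all balls of radius at most $2\diam\Gamma$. By Theorem \ref{teojk}(ii), $\int_B\theta^qd\omega^z\lesssim\Theta(B)^q$. Using also \eqref{eqslow} with $\gamma=\alpha/(2q)$, we get, for each annulus that meets $\Gamma$,
$$\int_{2^kB\setminus2^{k-1}B}\theta^q\,d\omega^z\lesssim2^{-k\alpha}\,\Theta(2^kB)^q\lesssim2^{-k\alpha/2}\,\Theta(B)^q.$$
Summing over $k$ proves \eqref{eqtail}.

\emph{Non-degeneracy.} Let $E=\{F\neq0\}$. By \eqref{eqPF}, H\"older's inequality and \eqref{eqtail},
$$\Theta(B)\lesssim\int_E\theta\,d\omega^z\lesssim\Theta(B)\,\omega^z(E)^{1/q'}.$$
So $P\mathbf 1_E\geq c>0$ in a collar. Taking non-tangential limits gives $\mathbf 1_E\geq c$ $\omega$-a.e., so $E$ has full measure. Thus $\theta>0$ and $F=\theta N$ hold $\omega$-a.e., and \eqref{eqPF} becomes \eqref{eqrep}.
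\end{proof}

\subsection{End of the proof of (a) $\Rightarrow$ (e)}

Assume (a). By Lemma \ref{lemflat}, $\Omega^+$ is vanishing Reifenberg flat. Since $f/f_B=h_B/h$, \eqref{eqh} gives
$$\fint_B(f/f_B)^2\,d\omega^-=\fint_Bf/f_B\,d\omega^+=1+o(1).$$
So Lemma \ref{lemrep} applies with $q=2$. For fixed $j$, Theorem \ref{teojk}(ii) and \eqref{eqh} give $\int_{2^jB}|f/f_B-1|\,d\omega^z=o(1)$. We use \eqref{equp} in $2^jB$ and \eqref{eqtail} outside it, and obtain
$$\Theta(B)^{-2}\int\theta^2\,d\omega^z\leq1+o(1)+C2^{-j\alpha/2}.$$
As $j$ is arbitrary, the left side is at most $1+o(1)$. Expanding the square and using \eqref{eqrep}, we get
$$\int\Big|\frac{\theta N}{\Theta(B)}-N_B\Big|^2d\omega^z\leq(1+o(1))-2\,(1+o(1))+1=o(1).$$
For $t\geq0$ we have $|N-N_B|\leq|1-t|+|tN-N_B|\leq2\,|tN-N_B|$, because $N$ and $N_B$ are unit vectors. Taking $t=\theta/\Theta(B)$, we conclude that
$$\fint_B|N-N_B|^2\,d\omega\lesssim\int|N-N_B|^2\,d\omega^z=o(1).$$
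This proves (e).\qed

\section{Proof of (e) $\Rightarrow$ (a), (b), (d) in Theorem \ref{teo1}}\label{sec4}

\subsection{A pointwise inequality}

For a vector field $\nu$ we write $|\nabla\nu|^2=\sum_{i,k}(\partial_k\nu_i)^2$.

\begin{lemma}\label{lempoint}
Let $u$ be harmonic with $\nabla u\neq0$ in an open subset of $\R^{n+1}$. Put $g=\log|\nabla u|$ and $\nu=\nabla u/|\nabla u|$. Let $H$ be a vector field with harmonic components such that $|\nu-H|\leq1/(12n)$. Then
$$|\nabla g|^2+|\Delta g|\leq4n\,\Delta\Psi,\qquad\text{where}\quad\Psi=|\nu-H|^2+|H|^2-1.$$
\end{lemma}

\begin{proof}
At a given point, choose coordinates with $\nu=e_{n+1}$. The matrix $A=D^2u/|\nabla u|$ is symmetric and has trace zero. At that point, $\partial_kg=A_{n+1,k}$, and $\partial_k\nu_i=A_{ik}$ for $i\leq n$. Hence
\begin{equation}\label{eqkato}
|\nabla g|^2=\sum_{i\leq n}A_{i,n+1}^2+\Big(\sum_{i\leq n}A_{ii}\Big)^2\leq n\,|\nabla\nu|^2.
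\end{equation}
The equation $\Delta(e^g\nu)=0$ reads
$$(\Delta g+|\nabla g|^2)\,\nu+2\sum_k\partial_kg\,\partial_k\nu+\Delta\nu=0.$$
Since $|\nu|=1$, we have $\nu\cdot\partial_k\nu=0$ and $\nu\cdot\Delta\nu=-|\nabla\nu|^2$. Taking the scalar product with $\nu$ therefore gives $\Delta g+|\nabla g|^2=|\nabla\nu|^2$. From these two equations and \eqref{eqkato},
$$|\nabla g|^2+|\Delta g|\leq2n\,|\nabla\nu|^2,\qquad|\Delta\nu|\leq(1+2\sqrt n)\,|\nabla\nu|^2\leq3n\,|\nabla\nu|^2.$$
Finally,
\begin{align*}
\Delta\Psi&=2|\nabla\nu-\nabla H|^2+2|\nabla H|^2+2(\nu-H)\cdot\Delta\nu\\
&\geq|\nabla\nu|^2-6n\,|\nu-H|\,|\nabla\nu|^2\geq\tfrac12|\nabla\nu|^2.\qedhere
\end{align*}
\end{proof}

\subsection{The density of $\omega^+$}

\begin{lemma}\label{lemdens}
If \textup{(e)} holds, then $\theta\in(0,\infty)$ exists $\omega$-a.e., $\log\theta\in\vmo(\omega)$, and for each fixed $t\in\R$,
\begin{equation}\label{eqmom}
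\fint_B\theta^t\,d\omega=(1+o(1))\,\Theta(B)^t.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqmain}, $N\in\vmo(\omega)$ and $m_{\omega,B}N=N_B+o(1)$. So, by \eqref{eqnz}, $H=PN$ satisfies $H(z)=N_B+o(1)$. By \eqref{eqgrad}, $\nabla u\neq0$ in a collar and, in the notation of Lemma \ref{lempoint},
\begin{equation}\label{eqg}
\nu(z)=N_B+o(1),\qquad g(z)=\log\Theta(B)+o(1).
\end{equation}
Thus Lemma \ref{lempoint} applies in a collar, and $\Psi(z)\to0$ uniformly as $z\to\Gamma$.

Let $\chi$ be a cut-off for this collar and put $\tilde g=\chi g\in C^\infty(\Omega)$. The function $|\nabla\tilde g|^2+|\Delta\tilde g|-4n\Delta(\chi\Psi)$ is continuous in $\Omega$ and non-positive outside a compact subset. So it is bounded above by some non-negative $\rho\in C_c^\infty(\Omega)$. Then $\Phi=G\rho-4n\chi\Psi$ satisfies
\begin{equation}\label{eqphi}
|\nabla\tilde g|^2+|\Delta\tilde g|\leq-\Delta\Phi\ \text{ in }\Omega,\qquad\Phi(z)\to0\ \text{ as }z\to\Gamma.
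\end{equation}
Since $\Phi\geq0$ off the support of $\chi$, the minimum principle gives $\Phi\geq0$ in $\Omega$. By \eqref{eqphi}, $\tilde g-\Phi$ is subharmonic and $\tilde g+\Phi$ is superharmonic. Hence there is a harmonic function $w$ in $\Omega$ with $|w-\tilde g|\leq\Phi$.

For $c\in\R$ and $0<\ve\leq1$, consider
$$S=\sqrt{\ve^2+(\tilde g-c)^2}+2\Phi/\ve.$$
The Laplacian of the square root is at most $|\Delta\tilde g|+|\nabla\tilde g|^2/\ve$, so $S$ is superharmonic by \eqref{eqphi}. Also, $S$ lies above the subharmonic function $|w-c|$. So there is a harmonic function $v$ with $|w-c|\leq v\leq S$. Apply Theorem \ref{teojk}(iii) to $v$ and to $v+w-c$. It shows that $w$ has a finite non-tangential limit $w^*$ at $\omega$-a.e.\ point, and that
$$P|w^*-c|\leq Pv^*\leq v\leq S\quad\text{in }\Omega.$$

Since $w-g\to0$ at $\Gamma$, \eqref{eqg} shows that $\theta$ exists and equals $e^{w^*}$ $\omega$-a.e. Given $B$ and $z$, we take $c=g(z)$ and evaluate the last inequality at $z$. By Theorem \ref{teojk}(ii),
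$$\fint_B|\log\theta-g(z)|\,d\omega\lesssim\ve+2\Phi(z)/\ve.$$
Here $\Phi(z)=o(1)$ and $\ve$ is arbitrary. So, by \eqref{eqg},
$$\fint_B|\log\theta-\log\Theta(B)|\,d\omega=o(1).$$
Therefore $\log\theta\in\vmo(\omega)$ and $m_{\omega,B}\log\theta=\log\Theta(B)+o(1)$. Now \eqref{eqmom} follows from \eqref{eqjn}.
\end{proof}

\subsection{From $\omega^+$ to $\omega^-$}

Denote by (e$^-$) the condition (e) with $\omega^-$ in place of $\omega^+$.

\begin{lemma}\label{lemswitch}
If \textup{(e)} holds, then $\omega^-\ll\omega^+$, $h=\frac{d\omega^-}{d\omega^+}\in B_2(\omega^+)$, and \textup{(e$^-$)} holds.
\end{lemma}

\begin{proof}
For every ball,
\begin{equation}\label{eqhB}
h_B=\frac{\omega^-(B)}{\omega^+(B)}=\frac{\Theta^+(B)\,\Theta^-(B)}{\Theta(B)^2}.
\end{equation}
For small $B$ the last numerator is bounded, by Lemma \ref{lemasym}. So \eqref{eqmom} with $t=-2$ gives $\omega^-(B)\lesssim\int_B\theta^{-2}d\omega^+<\infty$. By the Vitali covering theorem, $\omega^-\ll\omega^+$.

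Apply \eqref{eqhB} to balls $B'$ shrinking to a point of $B$, and use \eqref{eqacf}. For small $B$, this gives
$$h\leq2\,\Theta^+(B)\,\Theta^-(B)\,\theta^{-2}=2\,h_B\,\Theta(B)^2\,\theta^{-2}\qquad\omega^+\text{-a.e.\ in }B.$$
Then \eqref{eqmom} with $t=-4$ shows that $h\in B_2(\omega^+)$. Finally, $N$ exists $\omega^-$-a.e., and \eqref{eqtransfer} for the bounded function $\phi=N-N_B$ gives (e$^-$).
\end{proof}

\subsection{End of the proof of (e) $\Rightarrow$ (a), (b)}

Assume (e). By Lemma \ref{lemswitch}, (e$^-$) holds too, so Lemmas \ref{lemdens} and \ref{lemswitch} apply on both sides of $\Gamma$. Hence $\omega^+$ and $\omega^-$ are mutually absolutely continuous, $h\in B_2(\omega^+)$ and $1/h\in B_2(\omega^-)$. Since $B_2\subset B_{3/2}$ and \eqref{eqmain} implies $N\in\vmo(\omega^+)$, we obtain (b).

We also have $\log\theta^\pm\in\vmo(\omega^\pm)$, and $\vmo(\omega^-)\subset\vmo(\omega^+)$ by \eqref{eqtransfer}. By Lebesgue differentiation, $h=\theta^-/\theta^+$ a.e. Thus $\log h=\log\theta^--\log\theta^+\in\vmo(\omega^+)$, which is (a).\qed

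\subsection{Proof of (e) $\Rightarrow$ (d) and of Corollary \ref{coro}}

Assume (e) and let $\mu=\theta^{-1}\omega$. By \eqref{eqmom} with $t=-1$,
$$\mu(B)=(1+o(1))\,\frac{\omega(B)}{\Theta(B)}=(1+o(1))\,c_nr^n.$$
This holds at every point of the compact set $\Gamma$. Hence $\mu\approx\HH^n|_\Gamma$ by \cite[Theorem 6.9]{M}, and $\Gamma$ is $n$-AD regular. So $\Omega^\pm$ are chord-arc domains, and (d) holds with $\Omega_B^\pm=\Omega^\pm$. By \eqref{eqmom} again, $\theta^{-1}\in B_2(\omega)$. Then \eqref{eqtransfer} gives $N\in\vmo(\mu)=\vmo(\HH^n|_\Gamma)$.\qed

\section{Proof of (c) $\Rightarrow$ (e) in Theorem \ref{teo1}}\label{sec5}

\subsection{The case $\frac{d\omega^+}{d\omega^-}\in B_{3/2}(\omega^-)$}

By Gehring's lemma, Lemma \ref{lemrep} applies with some $q>1$. Write $m=m_{\omega,B}N$. By H\"older's inequality, \eqref{eqtail}, \eqref{eqnz} and the bound $|N-m|\leq2$,
$$\int\theta\,|N-m|\,d\omega^z\lesssim\Theta(B)\Big(\int|N-m|^{q'}d\omega^z\Big)^{1/q'}=o(1)\,\Theta(B).$$
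Together with \eqref{eqrep}, this gives
$$N_B=\lambda\,m+o(1),\qquad\text{where }\lambda=\Theta(B)^{-1}\int\theta\,d\omega^z\geq0.$$
Now $0\leq1-|m|\leq\fint_B|N-m|\,d\omega=o(1)$. Taking norms above, we get $\lambda=1+o(1)$, and so $N_B=m+o(1)$. Since $N\in\vmo(\omega)$, \eqref{eqmain} follows.

\subsection{The case $\frac{d\omega^-}{d\omega^+}\in B_{3/2}(\omega^+)$}

Here $N$ exists $\omega^-$-a.e., and $N\in\vmo(\omega^-)$ by \eqref{eqtransfer}. We interchange the two domains. The previous case then gives (e$^-$), and Lemma \ref{lemswitch} gives (e). This completes the proof of Theorem \ref{teo1}.\qed

\begin{rem}\label{remd}
We have regarded the existence of $N$ as part of \eqref{eqmain}. In (d) it also follows from the big pieces condition by classical results. A chord-arc domain has an inner normal at $\HH^n$-a.e.\ boundary point, and its harmonic measure is $A_\infty$ with respect to surface measure \cite{DJ}. Since $\Omega_B^\pm\subset\Omega^\pm$ are disjoint, their inner normals are opposite wherever both exist. So $N$ exists at $\HH^n$-a.e.\ point of $\partial\Omega_B^+\cap\partial\Omega_B^-\cap B$. By the $A_\infty$ property in $\Omega_B^+$, the maximum principle and Harnack's inequality, these points have $\omega^z$ measure at least $c>0$. By Theorem \ref{teojk}(ii), they carry a fixed fraction of $\omega^+(B)$. As $B$ is an arbitrary small ball, the Lebesgue density theorem shows that $N$ exists $\omega^+$-a.e.
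\end{rem}

\end{document}
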